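\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fractional covers and hypergraph removal]{Fractional covers, and a short proof of the hypergraph removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hypergraph removal lemma of Gowers and Nagle--R\"odl--Schacht--Skokan, and of Tao's infinitary version of it. After passing to a limit, we replace the hypothesis that certain events have null intersection by a linear inequality $\sum_e h_e\geq 1$. Conditional expectation preserves this inequality. The lemma then follows from a single induction, whose step consists of one conditioning and one use of the martingale convergence theorem. No counting lemma, iterated refinement or hierarchy of constants is needed.
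\end{abstract}

\maketitle

\section{Introduction}

A statement about sets sometimes becomes easier when it is extended to functions, since functions can be averaged. The subject of this paper is an instance of this. The \emph{hypergraph removal lemma} (Theorem \ref{removal} below) says that if a hypergraph has few copies of a fixed hypergraph, then all of them can be destroyed by deleting few edges. It extends the triangle removal lemma of Ruzsa and Szemer\'edi \cite{rsz}, and it implies Szemer\'edi's theorem in every dimension.

The first proofs, by Gowers \cite{gowers} and by Nagle, R\"odl, Schacht and Skokan \cite{nrs}, \cite{rs1}, \cite{rs2}, combine a regularity lemma with a counting lemma. Shorter finitary proofs were given by Tao \cite{tao-variant} and Ishigami \cite{ishigami}. The simplest finitary argument we know is in the recent paper of Lim\footnote{The results of \cite{lim} are stated in a form corresponding to the removal of simplices, which suffices for Szemer\'edi's theorem. The method does not appear to be limited to that case.} \cite{lim}. It proves two statements by a joint induction, one on the marginals of the cells of a partition and one on their sizes, and each step uses a sampling lemma inside an energy increment iteration.

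The infinitary approach is due to Tao \cite{tao}, who converts a sequence of hypergraphs into an infinite random hypergraph, and proves a removal lemma for the resulting $\sigma$-algebras. That proof shows that a ``uniform intersection property'' survives repetitions, weakly mixing extensions, finite rank extensions and limits of chains, and then combines these four lemmas in nested inductions over tuples of downsets. Related inductions on events appear in the work of Austin \cite{austin}, Goldbring and Towsner \cite{gt}, and Towsner \cite{towsner}. Elek and Szegedy \cite{es} instead construct Euclidean coordinates on an ultraproduct and apply the Lebesgue density theorem.

Here we keep Tao's limit object, but change the statement to be proved about it. Events $E_e$ have null intersection exactly when the functions $h_e:=1-1_{E_e}$ satisfy
\[
\sum_e h_e\geq 1 \quad\text{almost surely}.
\]
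We allow the $h_e$ to take any values in $[0,1]$, so that they form a \emph{fractional cover}, and show that the inequality can fail only on a union of null events taken from the individual $\sigma$-algebras (Theorem \ref{cover}). A conditional expectation of a fractional cover is again a fractional cover, with no error. Thus we never have to round a function to a set, or to estimate the size or regularity of a cell. The induction in Section \ref{cover-sec} takes half a page and contains no small parameter. It takes the place of the four lemmas and nested inductions of \cite{tao}, and of the coordinates of \cite{es}. The two inductive statements of \cite{lim}, its sampling lemma and its iteration are not needed either. The price, as in the other infinitary proofs, is that we obtain no explicit bounds.

The fractional formulation and its proof are the contribution of this paper; the other ingredients are known. The limit space and Lemma \ref{local} are from \cite{tao}, and the argument for that lemma is classical in the theory of exchangeability \cite{aldous}, \cite{kallenberg-sym}. Removal by null sets appears in \cite[Section 5]{tao} and \cite{es}. Comparison with a second, singular measure appears in \cite[Appendix B]{tao}, \cite{austin} and \cite{lim}, and the passage to edge-disjoint copies is standard (see e.g.\ \cite{fox}). Our induction discards one maximal set at a time, as does that of \cite{lim}.

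The proof of the removal lemma occupies Sections \ref{corr-sec}--\ref{cover-sec}. In Section \ref{reg-sec} we also recover Tao's infinitary removal lemma in full generality. We assume only the textbook facts listed in Appendix \ref{tools}.

\section{Motivation: fractional covers of the cube}\label{motivation}

We begin with a model case, which is not used later. Let $h_{12},h_{23},h_{13}\colon[0,1)^2\to[0,1]$ be Borel functions such that
\begin{equation}\label{model}
h_{12}(x_1,x_2)+h_{23}(x_2,x_3)+h_{13}(x_1,x_3)\geq 1
\end{equation}
for almost every $x\in[0,1)^3$. Now take \emph{any} $x$, and average \eqref{model} over the dyadic cube of side $2^{-n}$ containing $x$. We obtain the same inequality with each $h_{ij}$ replaced by its mean on a dyadic square containing $(x_i,x_j)$. As $n\to\infty$, this mean tends to $h_{ij}(x_i,x_j)$ unless $(x_i,x_j)$ lies in a certain null subset $N_{ij}$ of the square. So \eqref{model} holds at every point whose three projections avoid the $N_{ij}$. When the $h_{ij}$ indicate the non-edges of a Borel graph of triangle density zero, this says that deleting a null set of edges destroys every triangle. This is the density point argument of \cite{es}, written additively.

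In a limit of finite hypergraphs, a pair or a triple carries information that is not measurable with respect to its individual vertices, so no dyadic cubes are given. We shall instead average in one $\sigma$-algebra at a time.

\section{A correspondence principle with two measures}\label{corr-sec}

A \emph{$d$-uniform hypergraph} is a pair $G=(V,E)$, where $V$ is non-empty and $E$ is a subset of the family $\binom Vd$ of $d$-element subsets of $V$. Fix $d\geq 1$ and such a hypergraph $G_0=(J,E_0)$, with $J=\{1,\ldots,k\}$. A \emph{copy} of $G_0$ in $G$ is a tuple $(x_j)_{j\in J}\in V^J$ for which all the sets $\{x_j:j\in e\}$, $e\in E_0$, belong to $E$. These sets are the \emph{edges} of the copy.

\begin{definition}[Universal space]\label{universal}
Let $\N:=\{1,2,\ldots\}$, $R:=\N\setminus J$ and $\Omega:=\{0,1\}^{\binom{\N}{d}}$, with the product $\sigma$-algebra. For $e\subseteq J$, let $\B_e$ be generated by the coordinates $\omega_s$ with $s\subseteq e\cup R$. Let
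\[
Z:=\{\omega\in\Omega:\omega_e=1\text{ for all }e\in E_0\}.
\]
An injection $\rho\colon\N\to\N$ defines a map $T_\rho\colon\Omega\to\Omega$ by $(T_\rho\omega)_s:=\omega_{\rho(s)}$. A probability measure on $\Omega$ is \emph{invariant} if every $T_\rho$ preserves it.
\end{definition}

\begin{proposition}[Correspondence principle]\label{corr}
Let $\eps>0$. For $m\geq1$ let $G_m=(V_m,E_m)$ be a $d$-uniform hypergraph on $n_m$ vertices with at most $n_m^k/m$ copies of $G_0$, which cannot all be destroyed by deleting at most $\eps n_m^d$ edges. Put $K:=|E_0|/\eps$. Then there are probability measures $\P,\Q$ on $\Omega$ such that $\P$ is invariant, $\P(Z)=0$, $\Q(Z)=1$, and
\begin{equation}\label{dominate}
\Q(A)\leq K\,\P(A)\quad\text{for all }e\in E_0\text{ and }A\in\B_e.
\end{equation}
\end{proposition}

\begin{proof}
The bound on the number of copies forces $E_0\neq\emptyset$. Let $\C_m$ be a maximal family of pairwise edge-disjoint copies in $G_m$. Deleting their edges destroys all copies, so $|\C_m|\geq n_m^d/K$.

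A sequence $(x_i)_{i\in\N}$ in $V_m$ determines a point $\omega\in\Omega$, with $\omega_s=1$ exactly when $\{x_i:i\in s\}\in E_m$. Let $\P_m$ be the law of $\omega$ when the $x_i$ are independent and uniform. Let $\Q_m$ be its law when $(x_j)_{j\in J}$ is instead drawn uniformly from $\C_m$, independently of the remaining $x_i$. Then $\P_m$ is invariant, $\P_m(Z)\leq 1/m$ and $\Q_m(Z)=1$.

For $e\in E_0$, an event in $\B_e$ depends only on $(x_j)_{j\in e}$ and $(x_i)_{i\in R}$. The tuple $(x_j)_{j\in e}$ takes each value with probability $n_m^{-d}$ in the first experiment. By edge-disjointness, it does so with probability at most $1/|\C_m|\leq Kn_m^{-d}$ in the second. Hence \eqref{dominate} holds for $\P_m,\Q_m$.

By (P1), along a subsequence $\P_m$ and $\Q_m$ converge on cylinder events to probability measures $\P$ and $\Q$. These have the required properties on cylinder events, and hence in general by (P2).
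\end{proof}

We need one property of invariant measures. A \emph{downset} is a family of subsets of $J$ that is closed under taking subsets. Given a downset $\D$, $\sigma$-algebras $(\B_f)_{f\in\D}$ and a set $g\subseteq J$, we write
\[
\B(\D):=\bigvee_{f\in\D}\B_f,\qquad \D_g:=\{f\in\D:f\subseteq g\}=\{f\cap g:f\in\D\}.
\]
If $\D$ is empty, $\B(\D)$ is the trivial $\sigma$-algebra.

\begin{definition}[Local systems]
Let $\I$ be a downset. A family $(\B_e)_{e\in\I}$ of countably generated $\sigma$-algebras of events in a probability space is a \emph{local system} if it has the following properties.
\begin{itemize}
\item (Nesting) $\B_f\subseteq\B_e$ whenever $f\subseteq e$.
\item (Locality) For every downset $\D\subseteq\I$, every $g\in\I$ and every bounded $\B_g$-measurable $h$, we have almost surely
\begin{equation}\label{locality}
\E(h\mid\B(\D))=\E(h\mid\B(\D_g)).
\end{equation}
\end{itemize}
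\end{definition}

\begin{lemma}[Invariance implies locality]\label{local}\cite{tao}
Let $\P$ be an invariant measure on $\Omega$ and let $\I$ be a downset. Then the $\sigma$-algebras $(\B_e)_{e\in\I}$ of Definition \ref{universal} form a local system.
\end{lemma}

\begin{proof}
Only \eqref{locality} needs proof. By density in $L^2$, we may assume that $h$ depends only on the $\omega_s$ with $s\subseteq S$, where $S$ is finite and $g\subseteq S\subseteq g\cup R$. Choose an injection $\rho$ which fixes $S$ pointwise and maps $\N\setminus S$ into $R$. Then $h\circ T_\rho=h$, and $\rho(f\cup R)\subseteq(f\cap g)\cup R$ for every $f\subseteq J$. So if $u:=\E(h\mid\B(\D))$, then $u\circ T_\rho$ is measurable with respect to $\B(\D_g)\subseteq\B(\D)$, and $\|h-u\circ T_\rho\|_2=\|h-u\|_2$ by invariance. As $u$ is the unique nearest point to $h$ in $L^2(\B(\D))$, we have $u=u\circ T_\rho$ almost surely. This gives \eqref{locality}.
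\end{proof}

\section{Deduction of the hypergraph removal lemma}\label{removal-sec}

We can now state the main theorem, which is \cite[Theorem 8.1]{tao}.

\begin{theorem}[Hypergraph removal lemma]\label{removal}\cite{gowers}, \cite{nrs}, \cite{rs1}, \cite{rs2}
For every $d$-uniform hypergraph $G_0$ on $k$ vertices and every $\eps>0$, there is $\delta>0$ with the following property. If a $d$-uniform hypergraph on $n$ vertices has at most $\delta n^k$ copies of $G_0$, then one can delete at most $\eps n^d$ of its edges so that no copy remains.
\end{theorem}

We shall derive it from the following extension of the observation in Section \ref{motivation}. Given a local system $(\B_g)_{g\in\I}$, call a set \emph{negligible} if it is contained in $\bigcup_{g\in\I}N_g$ for some null events $N_g\in\B_g$. A countable union of negligible sets is negligible. We stress that our $\sigma$-algebras are not completed, and that our functions are defined at every point.

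\begin{theorem}[Fractional cover theorem]\label{cover}
Let $(\B_g)_{g\in\I}$ be a local system, and for each $g\in\I$ let $h_g$ be a $\B_g$-measurable function with values in $[0,1]$. If $\sum_{g\in\I}h_g\geq1$ almost surely, then $\sum_{g\in\I}h_g\geq1$ outside a negligible set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{removal} assuming Theorem \ref{cover}]
If the theorem fails for some $G_0$ and $\eps$, then Proposition \ref{corr} supplies measures $\P$ and $\Q$. Let $\I$ consist of all subsets of edges of $G_0$. By Lemma \ref{local}, $(\B_g)_{g\in\I}$ is a local system for $\P$. Set $h_g(\omega):=1-\omega_g$ for $g\in E_0$, and $h_g:=0$ for the other $g\in\I$. Then $\sum_g h_g\geq1$ fails exactly on the $\P$-null event $Z$. By Theorem \ref{cover}, $Z$ is covered by $\P$-null events $N_g\in\B_g$, $g\in\I$. Each $N_g$ is $\Q$-null, by nesting and \eqref{dominate}. This contradicts $\Q(Z)=1$.
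\end{proof}

\section{Proof of the fractional cover theorem}\label{cover-sec}

Fix a local system $(\B_g)_{g\in\I}$. Since $\B(\I_g)=\B_g$, Theorem \ref{cover} is the case $\D=\I$ of the next statement.

\begin{proposition}\label{induct}
Let $\D\subseteq\I$ be a downset, and for each $g\in\I$ let $h_g$ be a $\B(\D_g)$-measurable function with values in $[0,1]$. If $\sum_g h_g\geq1$ almost surely, then $\sum_g h_g\geq1$ outside a negligible set.
\end{proposition}

\begin{proof}
We induct on $|\D|$. If $\D$ is empty, then the $h_g$ are constants and the claim is clear. Otherwise let $e$ be a maximal element of $\D$, and let $\D'$ be the downset $\D\setminus\{e\}$.

\emph{Conditioning.} Given $A\in\B_e$, define
\[
h_g^A:=\frac{\E(1_Ah_g\mid\B(\D'))}{\E(1_A\mid\B(\D'))}\quad\text{if }g\supseteq e,
\qquad\qquad h_g^A:=h_g\quad\text{if }g\not\supseteq e,
\]
with the convention $0/0:=1$. If $g\supseteq e$, then $1_Ah_g$ and $1_A$ are $\B_g$-measurable, so by \eqref{locality} we can fix a version of $h_g^A$ which is $\B(\D'_g)$-measurable and takes values in $[0,1]$. If $g\not\supseteq e$, then $\D_g=\D'_g$, so $h_g^A$ has these properties too. In both cases, writing $p:=\E(1_A\mid\B(\D'))$, we have almost surely
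\begin{equation}\label{bayes}
p\,h_g^A=\E(1_Ah_g\mid\B(\D')).
\end{equation}
Summing over $g$ gives $p\sum_gh_g^A\geq p$ almost surely. On the event $p=0$ we have $h_e^A=1$ almost surely. Hence
\begin{equation}\label{newcover}
\sum_g h_g^A\geq1
\end{equation}
almost surely. By the induction hypothesis, \eqref{newcover} holds outside a negligible set.

\emph{Passing to the limit.} Choose successively finer finite partitions $\mathcal P_1,\mathcal P_2,\ldots$ which together generate $\B_e$, and put
\[
h_{g,n}:=\sum_{A\in\mathcal P_n}1_Ah_g^A.
\]
Only countably many $A$ occur, so by \eqref{newcover} there is one negligible set outside which $\sum_gh_{g,n}\geq1$ for all $n$. It remains to see that $h_{g,n}\to h_g$ outside a null event in $\B_g$. If $g\not\supseteq e$, then $h_{g,n}=h_g$. If $g\supseteq e$, then \eqref{bayes} shows that $h_{g,n}$ and $h_g$ have the same integral over $A\cap B$ for all $A\in\mathcal P_n$ and $B\in\B(\D')$. Thus
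\[
h_{g,n}=\E\bigl(h_g\mid\B(\D')\vee\sigma(\mathcal P_n)\bigr)\longrightarrow\E(h_g\mid\B(\D))=h_g
\]
almost surely, by martingale convergence. Since $h_{g,n}$ and $h_g$ are $\B_g$-measurable, the event on which convergence fails belongs to $\B_g$, as required.
\end{proof}

This completes the proof of Theorem \ref{removal}.

\begin{remark}
Traces of the three extension lemmas of \cite[Section 5]{tao} can be seen above. The convention at $p=0$ corresponds to weakly mixing extensions, the sum over $A\in\mathcal P_n$ to finite rank extensions, and the martingale to limits of chains. Tao's proof of the last of these uses a union bound, which is the germ of our inequality. There, however, conditional probabilities must be cut off at a threshold, so as to return to a statement about events. Keeping the inequality itself as the induction hypothesis lets one formula perform all three operations.
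\end{remark}

\section{Removal by regular events}\label{reg-sec}

The infinitary removal lemma \cite[Theorem 4.2]{tao} asks for approximating events from a prescribed algebra. We did not need it above, but it follows from Theorem \ref{cover} by compactness.

\begin{theorem}[Infinitary removal lemma]\label{regular}\cite{tao}
Let $(\Omega,\B,\P)$ be any probability space, $\B_\reg\subseteq\B$ an algebra, and $\I$ a downset of subsets of a finite set. Let $(\B_e)_{e\in\I}$ be nested $\sigma$-algebras, each generated by countably many members of $\B_\reg$. Assume that $\B_g$ and $\bigvee_i\B_{e_i}$ are conditionally independent given $\bigvee_i\B_{g\cap e_i}$, for all $g,e_1,\ldots,e_l\in\I$. If $E_e\in\B_e$ satisfy $\P(\bigcap_{e\in\I}E_e)=0$, and $\eps>0$, then there are $F_e\in\B_e\cap\B_\reg$ with $\P(E_e\setminus F_e)\leq\eps$ for all $e\in\I$ and $\bigcap_{e\in\I}F_e=\emptyset$.
\end{theorem}

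\begin{proof}
Letting $e_1,\ldots,e_l$ list a downset $\D$, we see from (P5) that \eqref{locality} holds. So $(\B_e)_{e\in\I}$ is a local system.

Choose countable families $S_e\subseteq\B_\reg$ generating $\B_e$. After replacing $S_e$ by $\bigcup_{f\subseteq e}S_f$, we may take them to be nested. Let $S:=\bigcup_eS_e$, and define $\pi\colon\Omega\to\{0,1\}^S$ by $\pi(\omega):=(1_A(\omega))_{A\in S}$. Then $\B_e$ is the inverse image of the $\sigma$-algebra generated by the coordinates in $S_e$. The latter $\sigma$-algebras form a local system for the image measure, because conditional expectations pull back under $\pi$. Also, cylinder events in the coordinates $S_e$ pull back to members of $\B_e\cap\B_\reg$. We may therefore assume that $\Omega=\{0,1\}^S$, and look for each $F_e$ among the cylinder events in the coordinates $S_e$.

Theorem \ref{cover} with $h_e:=1-1_{E_e}$ gives null events $N_e\in\B_e$ such that $\bigcap_e(E_e\setminus N_e)=\emptyset$. By (P6) applied in $\{0,1\}^{S_e}$, there is a compact set $L_e\subseteq E_e\setminus N_e$, depending only on the coordinates in $S_e$, with $\P(E_e\setminus L_e)\leq\eps$. Write $L_e$ as the intersection of a decreasing sequence of cylinder events $F_{e,n}$ in those coordinates. The compact sets $\bigcap_eF_{e,n}$ decrease to $\bigcap_eL_e=\emptyset$, so one of them is empty. For that $n$, take $F_e:=F_{e,n}$.
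\end{proof}

\appendix

\section{Facts from probability theory}\label{tools}

The following results are standard; see for instance \cite{kallenberg}. Here $S$ is a countable set, and a \emph{cylinder event} in $\{0,1\}^S$ is one that depends on finitely many coordinates. The last two items are used only in Section \ref{reg-sec}.

\begin{itemize}
\item[(P1)] Every sequence of probability measures on $\{0,1\}^S$ has a subsequence converging on all cylinder events to a probability measure. (Diagonalise over the countably many cylinder events, and apply the Kolmogorov extension theorem.)

\item[(P2)] If finite measures satisfy $\mu\leq\nu$ on an algebra $\mathcal A$, then they do so on $\sigma(\mathcal A)$. The linear combinations of indicators of members of $\mathcal A$ are dense in $L^2(\sigma(\mathcal A),\mu)$.

\item[(P3)] For $h\in L^2$, the conditional expectation $\E(h\mid\mathcal F)$ is the unique element of $L^2(\mathcal F)$ nearest to $h$.

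\item[(P4)] (Martingale convergence) If $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$ are $\sigma$-algebras and $h$ is a bounded random variable, then $\E(h\mid\mathcal F_n)\to\E(h\mid\bigvee_n\mathcal F_n)$ almost surely.

\item[(P5)] If $\mathcal F_1$ and $\mathcal F_2$ are conditionally independent given $\mathcal F\subseteq\mathcal F_2$, then $\E(h\mid\mathcal F_2)=\E(h\mid\mathcal F)$ almost surely for every bounded $\mathcal F_1$-measurable $h$.

\item[(P6)] For a probability measure on $\{0,1\}^S$, the measure of a Borel set is the supremum of the measures of its compact subsets.
\end{itemize}

\end{document}
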